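# Sakai's theorem for nonselfadjoint operator algebras: an algebraic counterexample and the exact matrix size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a commutative semisimple unital operator algebra which is a dual Banach space but is not isomorphic, even as an abstract algebra, to any dual Banach algebra. We also determine for which $(p,q)$ a Banach space predual of $M_{p,q}(A)$ forces $A$ to be isomorphic to a $\sigma$-weakly closed operator algebra. The answer is $pq\ge2$ for commutative unital algebras, $\min(p,q)\ge2$ for unital algebras, and never for general algebras.

## 1. Introduction

An *operator algebra* is a norm closed subalgebra of $B(K)$, for a complex Hilbert space $K$, with the inherited matrix norms. It is *unital* if it has an identity of norm one. "Dual Banach space" is meant isometrically unless we say otherwise. A *dual Banach algebra* is a Banach algebra that is isomorphic to a dual Banach space in such a way that the product is separately w\*-continuous. Every $\sigma$-weakly closed operator algebra is one.

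### Previous results

Sakai's theorem says that a C\*-algebra with a Banach space predual is isomorphic to a von Neumann algebra. The strongest nonselfadjoint results known to us are the following.

* **Positive.** An operator algebra with an *operator space* predual is completely isometrically and w\*-homeomorphically isomorphic to a $\sigma$-weakly closed algebra (Le Merdy [LM], Blecher [B], Blecher–Magajna [BM1]). The hypothesis involves matrix norms of every size.
* **Negative.** Blecher and Magajna [BM2, Theorem 3.2] found a commutative unital operator algebra $D$ with a Banach space predual for which multiplication by a certain nilpotent element is not w\*-continuous.

The negative result concerns one particular predual. The algebra $D$ consists of the matrices $\begin{bmatrix}b&y\\0&b\end{bmatrix}$ with $b\in\mathbb C$ and $y\in\ell^1$. A w\*-continuous isometry $\ell^1\to\ell^\infty(I)$ identifies $D$ isometrically with a $\sigma$-weakly closed subalgebra of $M_2(\ell^\infty(I))$. The algebra without an operator space predual in [B, §2] is also isometrically isomorphic to a $\sigma$-weakly closed algebra. So these examples leave open whether every operator algebra with a predual is isometrically isomorphic to a $\sigma$-weakly closed one.

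### New results

**Theorem A.** *There is a separable, commutative, semisimple, unital operator algebra $A$ which is a dual Banach space and has the following property. Give $A$ any complete algebra norm, and identify it isomorphically with any dual Banach space. Then multiplication by $b\in A$ is w\*-continuous only if $b\in\mathbb C1$.*

*In particular, $A$ is not isomorphic as a complex algebra to any dual Banach algebra.*

This strengthens [BM2, Theorem 3.2] from one predual to all preduals, and from one nilpotent element to all nonscalar elements of a semisimple algebra.

Say that *Sakai's theorem holds in size $(p,q)$* for a class of operator algebras if every $A$ in the class for which $M_{p,q}(A)$ is a dual Banach space is isometrically isomorphic to a $\sigma$-weakly closed operator algebra.

**Theorem B.** *Sakai's theorem holds in size $(p,q)$:*

1. *for commutative unital operator algebras, if and only if $pq\ge2$;*
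2. *for unital operator algebras, if and only if $p\ge2$ and $q\ge2$;*
3. *for operator algebras without identity, even commutative semisimple ones, for no $(p,q)$.*

*In the positive cases the predual of $M_{p,q}(A)$ induces one on $A$, and the isomorphism can be chosen to be a w\*-homeomorphism. In each negative case there is a counterexample that is not isomorphic, as a Banach algebra, to any dual Banach algebra.*

The positive cases follow from a version of Tomiyama's theorem.

**Theorem C.** *Let $B$ be a unital operator algebra, and let $P$ be a linear projection of $B$ onto a closed subalgebra $A$ containing $1$. If $P$, applied entrywise, is contractive on $M_{2,1}(B)$, then $P(ab)=aP(b)$ for all $a\in A$, $b\in B$. If it is contractive on $M_{1,2}(B)$, then $P(ba)=P(b)a$.*

This was known for completely contractive $P$ [BL, Proposition 5.1]. It is false for contractive $P$ [BM2, Corollary 3.6].

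### Quoted facts and credits

Besides textbook material, we use three results.

* **(F1)** An equivalent norm on a dual Banach space is a dual norm, with the same w\*-topology, if its unit ball is w\*-closed, or equivalently if it is w\*-lower semicontinuous. See [BM2, Lemma 2.1].
* **(F2)** Let $X$ be a subspace of a C\*-algebra, and suppose $X$ is a dual Banach space. If $aX\subset X$ and $a^*X\subset X$, then $x\mapsto ax$ is w\*-continuous on $X$ [BM1, §3]. By symmetry the same holds on the right.
* **(F3)** An operator algebra with a Banach space predual and a separately w\*-continuous product is isometrically and w\*-homeomorphically isomorphic to a $\sigma$-weakly closed operator algebra. This is due to Le Merdy; see [BM2, Proposition 3.4].

The use of the projection $A^{**}\to A$ goes back to Tomiyama. The idea of letting the $\ell^1$ norm absorb a w\*-discontinuous perturbation is from [BM2]. The last step of Lemma 3.2 is Ruan's device for representing a quasimultiplier product (see [KP]). Our use of Möbius maps is in the spirit of Meyer's unitization theorem (see [BLM, §2.1]).

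## 2. The positive results

**Proof of Theorem C.** By transposition it suffices to treat columns. Fix $x\in\ker P$, and define a bounded operator $T$ on $A$ by $Ta=P(ax)$. For $a\in A$ with $\|a\|\le1$ and $\zeta\in\mathbb C$,
$$
1+\|a+\zeta Ta\|^2
=\left\|\begin{bmatrix}1\\ a+\zeta Ta\end{bmatrix}\right\|^2
\le\left\|\begin{bmatrix}1-\zeta x\\ a(1+\zeta x)\end{bmatrix}\right\|^2
\le\left\|\begin{bmatrix}1-\zeta x\\ 1+\zeta x\end{bmatrix}\right\|^2
=2+2|\zeta|^2\|x\|^2 .
$$
Hence $\|I+\zeta T\|^2\le1+2|\zeta|^2\|x\|^2$, and so
$$\|e^{\zeta T}\|=\lim_m\|(I+\zeta T/m)^m\|\le1\qquad(\zeta\in\mathbb C).$$
By Liouville's theorem, $T=0$. Taking $x=b-Pb$ gives $P(ab)=aP(b)$. ∎

**Proposition 2.1.** *Let $A$ be a unital operator algebra such that $Z=M_{p,q}(A)$ is a dual Banach space. Then $A$ has a predual for which w\*-convergence in $Z$ is entrywise w\*-convergence. Left multiplications on $A$ are w\*-continuous if $p\ge2$, and right multiplications are w\*-continuous if $q\ge2$.*

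**Proof.** By (F2), multiplication by scalar matrices on either side of $Z$ is w\*-continuous. So the corners $e_{ii}Ze_{jj}$ are ranges of w\*-continuous projections, and matrix units give w\*-homeomorphisms between them. Each corner is isometric to $A$. This proves the first assertion.

Let $P:A^{**}\to A$ be the adjoint of the inclusion $A_*\to A^*$. Recall that $A^{**}$ is a unital operator algebra with separately w\*-continuous product, and that $Z^{**}=M_{p,q}(A^{**})$ isometrically [BLM, §§1.4, 2.5]. Applied entrywise, $P$ is a w\*-continuous map $Z^{**}\to Z$ extending the identity. It is therefore the canonical projection, which is contractive.

If $p\ge2$, Theorem C shows that $P$ is a left $A$-module map. Let $a_i\to a$ be a bounded w\*-convergent net in $A$, and let $c\in A$. Every subnet has a further subnet converging in $\sigma(A^{**},A^*)$ to some $b$, and then $Pb=a$. Along that subnet,
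$$ca_i=P(ca_i)\to P(cb)=ca.$$
By the Krein–Smulian theorem, left multiplication by $c$ is w\*-continuous. The case $q\ge2$ is symmetric. ∎

Together with (F3), this proves all the positive assertions of Theorem B.

## 3. An algebra of analytic functions

Put $\omega(j,k)=(1+j+k)^2$. Let $H$ be the Hilbert space of power series
$$
u=\sum_{j\ge1,\ k\ge0}u_{jk}s^jt^k,\qquad
\|u\|_H=5\Big(\sum\omega(j,k)^2|u_{jk}|^2\Big)^{1/2}<\infty .
$$
By Cauchy–Schwarz, $\|u\|_1:=\sum|u_{jk}|\le\frac14\|u\|_H$. So $H$ consists of analytic functions on the bidisc. Since $\omega(m+m')\le2\omega(m)+2\omega(m')$, Young's inequality gives
$$\|uv\|_H\le2\|u\|_H\|v\|_1+2\|u\|_1\|v\|_H\le\|u\|_H\|v\|_H .$$
Let $W\subset H$ be the closed subspace of series divisible by $s^2$. Then $H\cdot H\subset W$.

For $k\ge1$ put $f_k=\eta\,s(1+2^{-k}t^k)$, where $\eta>0$ is so small that $\|f_k\|_H\le\frac18$ for all $k$. Then $f_k\to f_\infty:=\eta s$ in $H$. Define
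$$
N=\Big\{x=w+\sum_k a_kf_k:\ w\in W,\ a\in\ell^1\Big\},\qquad |x|=\|w\|_H+\|a\|_{\ell^1}.
$$
The coefficient of $st^k$ in $x$ is $\eta2^{-k}a_k$ for $k\geq 1$. Hence $a$ and $w$ are determined by $x$, and
$$f_\infty\notin N.$$
Moreover,
$$\|x\|_H\le|x|\quad(x\in N),\qquad |uv|\le\|u\|_H\|v\|_H\quad(u,v\in H).\tag{1}$$
Thus $N$ is a commutative Banach algebra without identity. Both $N$ and $\mathbb C1+N$ are semisimple, because point evaluations separate their elements.

As a Banach space, $N=W\oplus_1\ell^1$ is the dual of $W^*\oplus_\infty c_0$. We call this its *standard* w\*-topology. Norms of linear maps on $N$ always refer to $|\cdot|$. Let $Q_\nu$ be the projection of $N$ that deletes the terms $a_kf_k$ with $k>\nu$. It is w\*-to-weak continuous, and $Q_\nu x\to x$ in norm.

**Lemma 3.1.** *Let $E$ be $N$ or $\mathbb C1+N$, with any complete algebra norm, identified isomorphically with any dual Banach space. If $b\in E\setminus\mathbb C1$, then multiplication by $b$ is not w\*-continuous.*

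**Proof.** Point evaluations are continuous for every complete algebra norm. By the closed graph theorem, all such norms are equivalent. So $(f_k)$ is bounded and has a w\*-cluster point $g\in E$.

Subtracting a scalar, we may assume $0\ne b\in N$. By (1), $bf_k\to bf_\infty$ in norm. If multiplication by $b$ were w\*-continuous, we would get $bg=bf_\infty$. The analytic functions on the bidisc form an integral domain, so $g=f_\infty$. But $f_\infty\notin E$. ∎

It remains to find suitable operator algebra norms. Fix an orthonormal basis of $H$, so that transposes are defined. For $u\in H$ let
$$c_q(u):\mathbb C^q\to\mathbb C^q\otimes H,\quad e\mapsto e\otimes u,\qquad\qquad r_p(u)=c_p(u)^{T}.$$
Both are linear in $u$ and have norm $\|u\|_H$. For scalar matrices $\alpha,\beta$ of compatible sizes,
$$c_q\beta=(\beta\otimes I)c_{q'},\qquad \alpha r_p=r_{p'}(\alpha\otimes I).\tag{2}$$

We record two elementary observations.

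**(O1)** A bounded linear map $g:H\to B(K,\mathbb C^p)$ has the form $g(u)=r_p(u)\Gamma$ with $\|\Gamma\|\le\sqrt p\,\|g\|$. Indeed, the $i$th coordinate of $g(u)\xi$ is a bounded bilinear form $u^T\Gamma_i\xi$ with $\|\Gamma_i\|\le\|g\|$. Take $\Gamma$ to be the column of the $\Gamma_i$.

**(O2)** If $G=[\alpha\ \ \alpha']$ is a coisometry and $\psi=\alpha z+\varepsilon\alpha'c_q$, then
$$
\begin{bmatrix}\psi\\ \varepsilon c_q-\alpha'^*\psi\end{bmatrix}
=\begin{bmatrix}G\\ [\,0\ \ I\,](I-G^*G)\end{bmatrix}
\begin{bmatrix}z\\ \varepsilon c_q\end{bmatrix},
$$
and the first factor on the right is a contraction.

For $\delta>0$, let $N_\delta$ denote $N$ with the product $(x,y)\mapsto\delta xy$. The map $x\mapsto\delta x$ is an algebra isomorphism $N_\delta\to N$. For a linear map $z$ on $N$ and a matrix $U$ over $N$, write $z(U)=[z(U_{ij})]$.

**Lemma 3.2.** *Let $\mathcal S$ be a bounded set of linear maps $N\to M_n$ that contains all contractions. Put $\|U\|_{\mathcal S}=\sup_{z\in\mathcal S}\|z(U)\|$ for $U\in M_n(N)$. Suppose there is $\kappa\in(0,1]$ such that each $z\in\mathcal S$ admits contractions $L,L'$ with*
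$$
\left\|\begin{bmatrix}z\\ \kappa c_n-Lz\end{bmatrix}(U)\right\|\le\|U\|_{\mathcal S},\qquad
\big\|[\,z\ \ \ \kappa r_n-zL'\,](U)\big\|\le\|U\|_{\mathcal S}\tag{3}
$$
*for all $U\in M_n(N)$. Then for every sufficiently small $\delta>0$ there is a homomorphism $\pi:N_\delta\to B(K)$ with $\|\pi(U)\|=\|U\|_{\mathcal S}$ for all $U\in M_n(N)$. In particular, $\pi$ is injective with closed range.*

**Proof.** Let $M\ge1$ bound the norms in $\mathcal S$. Note that $\|U\|_{\mathcal S}\ge\max|U_{ij}|$. Fix $z\in\mathcal S$. For $x\in H$ define operators with domain $\mathbb C^n\otimes H$ by
$$\mu(x)(e\otimes u)=e\otimes xu,\qquad \rho(x)(e\otimes u)=z(xu)e .$$
By (1), $\|\mu(x)\|\le\|x\|_H$ and $\|\rho(x)\|\le\sqrt nM\|x\|_H$. By (O1), $\rho=r_n\Gamma_0$ with $\|\Gamma_0\|\le nM$.

Multiply the second block of the row in (3) on the right by $\Gamma_0/(nM)$. We obtain the same inequality for $[\,z\ \ \ \kappa'\rho-zL''\,]$, where $\kappa'=\kappa/(nM)$ and $L''$ is a contraction. Put
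$$
\Psi=\begin{bmatrix}z&\rho\\ c_n&\mu\end{bmatrix},\quad
J=\begin{bmatrix}0&0\\0&I\end{bmatrix},\quad
S=\begin{bmatrix}I&0\\-\theta L&\theta\kappa I\end{bmatrix},\quad
T=\begin{bmatrix}I&-\theta L''\\0&\theta\kappa'I\end{bmatrix}.
$$
Direct multiplication gives $\Psi(xy)=\Psi(x)J\Psi(y)$ for $x,y\in N$, and
$$
\Phi:=S\Psi T=\begin{bmatrix}z&\theta(\kappa'\rho-zL'')\\ \theta(\kappa c_n-Lz)&\theta^2D\end{bmatrix}.
$$
Here $D$ is a linear map, independent of $\theta$, whose norm is bounded in terms of $n$ and $M$. Choose $\theta\in(0,\frac13]$, independently of $z$, with $3\theta^2n\|D\|\le1$. The map $\Phi$ is the average of
$$
\begin{bmatrix}z&3\theta(\kappa'\rho-zL'')\\0&0\end{bmatrix},\qquad
\begin{bmatrix}z&0\\3\theta(\kappa c_n-Lz)&0\end{bmatrix},\qquad
\begin{bmatrix}z&0\\0&3\theta^2D\end{bmatrix}.
$$
Therefore $\|z(U)\|\le\|\Phi(U)\|\le\|U\|_{\mathcal S}$.

We have $\Phi(\delta xy)=\Phi(x)\Gamma\Phi(y)$ with $\Gamma=\delta T^{-1}JS^{-1}$. For small $\delta$, uniformly in $z$, $\Gamma$ is a contraction. Then
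$$
\pi_z(x)=\begin{bmatrix}\Phi(x)\Gamma&\Phi(x)(I-\Gamma\Gamma^*)^{1/2}\\0&0\end{bmatrix}
$$
is a homomorphism on $N_\delta$. Since $[\,\Gamma\ \ (I-\Gamma\Gamma^*)^{1/2}\,]$ is a coisometry, $\|\pi_z(U)\|=\|\Phi(U)\|$. Take $\pi=\bigoplus_z\pi_z$. ∎

## 4. Proof of Theorem A

**The norm.** For $x\in N$ put
$$\|x\|=\big(|x|^2+\|x\|_H^2\big)^{1/2}.$$
This is $\|x\|_{\mathcal S}$, where $n=1$ and $\mathcal S$ consists of the functionals $G\begin{bmatrix}\varphi\\ c_1\end{bmatrix}$ with $\varphi\in N^*$, $\|\varphi\|\le1$, and $G:\mathbb C\oplus H\to\mathbb C$ of norm one. By (O2), the first inequality in (3) holds with $\kappa=1$. The second is its transpose.

Lemma 3.2 gives an isometric homomorphism $\pi$ of $(N_\delta,\|\cdot\|)$ for some $\delta\le\frac1{12}$. Let
$$A=\mathbb CI+\pi(N).$$
Since $N$ has no identity, $\lambda I+\pi(x)\mapsto\lambda+\delta x$ is an algebra isomorphism of $A$ onto $\mathbb C1+N$. By Lemma 3.1, it only remains to show that $A$ is a dual Banach space. By (F1), it suffices to show that its unit ball is closed for the standard w\*-topology on the pairs $(\lambda,x)\in\mathbb C\oplus N$.

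**The unit ball.** For $|\lambda|\le1$ and $y\in H$ with $\|y\|_H\le3$, put
$$
g_\lambda(y)=\frac{y}{1+\bar\lambda\delta y}=y+e_\lambda(y),\qquad
e_\lambda(y)=\sum_{m\ge2}(-\bar\lambda\delta)^{m-1}y^m\in W .
$$
The map $e_\lambda$ is $1$-Lipschitz on this ball of $H$, because $\sum_{m\ge2}m(3\delta)^{m-1}\le\frac79$. Also $g_{-\lambda}(g_\lambda(y))=y$ whenever the left side is defined.

For $|\lambda|\le1$ and $y\in N$ with $\|y\|\le1$, set
$$T(\lambda,y)=\lambda I+(1-|\lambda|^2)\,\pi(g_\lambda(y)).$$
If $|\lambda|=1$, this is $\lambda I$. If $|\lambda|<1$, it is the Möbius transform $(\lambda I+\pi(y))(I+\bar\lambda\pi(y))^{-1}$. In both cases it is a contraction.

Conversely, let $T=\lambda I+\pi(x)$ have norm less than $1$. The map $T\mapsto\lambda$ is a character of $A$, so $|\lambda|<1$. The contraction $(T-\lambda I)(I-\bar\lambda T)^{-1}$ lies in the kernel of this character. It therefore equals $\pi(y)$ with $\|y\|\le1$, and $T=T(\lambda,y)$.

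**Closedness.** The predual is separable, so we may use sequences. Let $T$ be the w\*-limit of contractions $T_i\in A$. Multiplying by $1-1/i$, we may assume $T_i=T(\lambda_i,y_i)$. Write $y_i=w_i+\sum_k a^{(i)}_kf_k$. Pass to a subsequence along which:

* $\lambda_i\to\lambda$;
* $w_i\to w$ and $y_i\to\tilde y$ weakly in $H$;
* $a^{(i)}\to a$ coordinatewise, and $\|a^{(i)}-a\|_{\ell^1}\to\sigma$.

Then $\|a^{(i)}\|_{\ell^1}\to\|a\|_{\ell^1}+\sigma$. Put
$$y=w+\sum_k a_kf_k,\qquad d=\tilde y-y,\qquad b=|y|+\sigma.$$
The vector $d$ is the weak limit of $\sum_k(a_k^{(i)}-a_k)f_k$. By weak lower semicontinuity of the norm of $H$,
$$\|d\|_H\le\sigma/8,\qquad b^2+\|\tilde y\|_H^2\le1,\qquad \|\tilde y\|_H\le b,\qquad\sigma\le b.\tag{4}$$

Each Taylor coefficient of $e_{\lambda_i}(y_i)$ is a fixed polynomial in $\bar\lambda_i$ and finitely many coefficients of $y_i$. So this bounded sequence converges weakly in $W$ to $e_\lambda(\tilde y)$. Thus $g_{\lambda_i}(y_i)$ converges in the standard w\*-topology to
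$$u=y+e_\lambda(\tilde y)=g_\lambda(\tilde y)-d\in N,$$
and $T=\lambda I+(1-|\lambda|^2)\pi(u)$.

Both $u$ and $u+d$ have $H$-norm at most $3$. Put $y'=g_{-\lambda}(u)\in N$. Since $\tilde y=g_{-\lambda}(u+d)$,
$$y'-y=e_{-\lambda}(u)-e_{-\lambda}(u+d).$$
This element lies in $W$ and has norm at most $\sigma/8$. By (4),
$$
\|y'\|^2\le\Big(b-\frac{7\sigma}8\Big)^2+\Big(\|\tilde y\|_H+\frac\sigma4\Big)^2
\le1-\frac54b\sigma+\frac{53}{64}\sigma^2\le1 .
$$
Hence $T=T(\lambda,y')$ is a contraction. This proves Theorem A and completes Theorem B(1). ∎

## 5. Columns do not suffice for unital algebras

**Proposition 5.1.** *There is a unital operator algebra $A$ such that $M_{n,1}(A)$ is a dual Banach space for every $n$, but $A$ is not isomorphic as a Banach algebra to any dual Banach algebra.*

**Proof.** Let $F=N\oplus_1H\oplus_1\mathbb C$, with norm $|\cdot|$ and with the w\*-topology coming from the standard one on $N$. We regard $f_k$ as an element of the first summand, and extend $Q_\nu$ by the identity on the other two summands. Define
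$$(x,u,\tau)(x',u',\tau')=(0,\tau'x/8,0).$$
All triple products vanish, so this product is associative. Let $v=(0,0,1)$, and let $\tau(a)$ be the last coordinate of $a\in F$. Then $ab=\tau(b)\,av$ and $|av|\le|a|/8$.

For each linear contraction $z:F\to\ell^2$, the formula
$$
\pi_z(a)=\begin{bmatrix}0&z(av)&z(a)\\0&0&\tau(a)\\0&0&0\end{bmatrix}
$$
defines a representation of $F$ on $\ell^2\oplus\mathbb C\oplus\mathbb C$. The direct sum $\pi$ of these satisfies $|a|\le\|\pi(a)\|\le3|a|$. Put $A=\mathbb CI+\pi(F)$.

Suppose right multiplication by $v$ were w\*-continuous for some isomorphic predual of $A$. Let $b$ be a w\*-cluster point of $(f_k)$. Then $bv=\lim f_kv=(0,f_\infty/8,0)$. This is impossible, since $f_\infty\notin N$.

The column with entries $\lambda_iI+\pi(a_i)$ has squared norm
$$\sup_{z,\xi}\sum_i q_{z,\xi}(\lambda_i,a_i),\qquad q_{z,\xi}(\lambda,a)=\|\lambda\xi+\pi_z(a)\xi\|^2,\tag{5}$$
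where $\xi=(\xi_1,\xi_2,\xi_3)$ runs over unit vectors. By (F1), it suffices to show that (5) is w\*-lower semicontinuous.

Suppose first that $|\xi_3|<\frac18$. Then $g(a)=\pi_z(a)\xi$ satisfies $\|g(a)\|\le\frac38|a|$. Identify $\ell^2\oplus\mathbb C\oplus\mathbb C$ unitarily with $\ell^2$, and put $z'=2g$ and $\xi'=(\xi,0,1)/\sqrt2$. Then
$$q_{z',\xi'}(\lambda,a)\ge\tfrac12\|\lambda\xi+2g(a)\|^2+\tfrac12\|\lambda\xi\|^2\ge q_{z,\xi}(\lambda,a).$$
So in (5) we may restrict to $|\xi_3|\ge\frac18$.

For such $\xi$, let $z_\nu$ agree with $z$ on the range of $Q_\nu$, and put
$$z_\nu(f_k)=-(\xi_2/\xi_3)\,z(f_kv)\qquad(k>\nu).$$
This defines a contraction, and $\pi_{z_\nu}(a)\xi=\pi_z(Q_\nu a)\xi$. Thus $q_{z_\nu,\xi}$ is w\*-lower semicontinuous, and it converges pointwise to $q_{z,\xi}$. Hence (5) is a supremum of w\*-lower semicontinuous functions. ∎

The transposed algebra gives the corresponding example for rows. This completes Theorem B(2).

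## 6. Without an identity, no finite size suffices

We prove the following statement. By Lemma 3.1, it implies Theorem B(3).

**Theorem 6.1.** *For every $n$, the algebra $N$ is isomorphic to an operator algebra $A_n$ such that $M_{p,q}(A_n)$ is a dual Banach space for all $p,q\le n$.*

We build a set $\mathcal S$ for Lemma 3.2 by induction on the matrix size.

A *compression* of an operator-valued linear map $z$ is a matrix-valued map $\alpha z\beta$, where $\alpha,\beta$ are contractions of any compatible sizes. A *system* is a family $\mathcal Z=(\mathcal Z_{p,q})_{p,q\ge1}$ of sets of linear maps $N\to M_{p,q}$ such that:

* the norms of its members are uniformly bounded;
* it contains all contractions;
* it is closed under pointwise limits, finite direct sums and compressions.

Each $\mathcal Z_{p,q}$ is then convex and compact for pointwise convergence. For $y:N\to B(K_1,K_2)$ we write $y\in\mathcal Z$ if all compressions of $y$ belong to $\mathcal Z$.

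A system has *free tails* if there is $\gamma>0$ with the following property. Whenever $z\in\mathcal Z_{p,q}$, $\nu\geq 1$, and a bounded linear map $z'$ satisfies $z'Q_\nu=zQ_\nu$ and $\|z'(f_k)\|\le\gamma$ for all $k>\nu$, we have $z'\in\mathcal Z_{p,q}$.

A system has *column room up to $m$* if there is $\kappa\in(0,1]$ such that every $z\in\mathcal Z_{p,q}$ with $p+q\le m$ admits a contraction $L$ with
$$\begin{bmatrix}z\\ \kappa c_q-Lz\end{bmatrix}\in\mathcal Z .$$
*Row room* is defined in the same way, using $[\,z\ \ \ \kappa r_p-zL\,]$. In both definitions $\kappa$ may be decreased, by scaling the second block.

Free tails will give lower semicontinuity, and room will give (3).

**Lemma 6.2.** *Let $m\ge2$ and $l\le m$. Suppose there is a system $\mathcal Z$ with free tails, column room up to $m-1$, and row room up to $l$. Then there is a system $\mathcal Z'$ with free tails, column room up to $m$, and row room up to $l$.*

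**Proof.** Let $\gamma$ and $\kappa$ be constants for $\mathcal Z$, with the same $\kappa$ for rows and columns. Put
$$\varepsilon=\min\{\gamma/2,\ \kappa/(4\sqrt m)\}.$$
Let $\mathcal Y_{p,q}$ consist of the $M_{p,q}$-valued maps
$$\psi=\alpha z+\varepsilon\alpha'c_q,\qquad z\in\mathcal Z_{p',q}\ \text{for some }p',\qquad \|[\,\alpha\ \ \alpha'\,]\|\le1 .\tag{6}$$
Since $\alpha\alpha^*\le I-\alpha'\alpha'^*$, we can write $\alpha=(I-\alpha'\alpha'^*)^{1/2}\alpha_0$ with $\alpha_0$ a contraction. Absorbing $\alpha_0$ into $z$, we may always assume, without changing $\alpha'$, that
$$p'=p,\qquad\alpha=(I-\alpha'\alpha'^*)^{1/2}.\tag{7}$$

In particular, $\mathcal Y_{p,q}$ is a continuous image of the product of $\mathcal Z_{p,q}$ with a weakly compact ball of contractions $[\,\alpha\ \ \alpha'\,]$. So it is compact. The family $\mathcal Y$ is uniformly bounded and contains $\mathcal Z$. It is closed under direct sums and, by (2), under compressions. Thus $\mathcal Y$ is a system.

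**Step 1. If $p+q\le m$, every $\psi\in\mathcal Y_{p,q}$ has a representation (6) with $\|\alpha'\|\le\frac12$.**

Let $\mathcal Y^0$ be the set of maps that have such a representation. It is compact, as above. It is also convex, since $t\psi_1+(1-t)\psi_2$ is represented by
$$
\alpha=[\,\sqrt t\,\alpha_1\ \ \sqrt{1-t}\,\alpha_2\,],\qquad
z=\begin{bmatrix}\sqrt t\,z_1\\ \sqrt{1-t}\,z_2\end{bmatrix},\qquad
\alpha'=t\alpha_1'+(1-t)\alpha_2' .
$$

Suppose $\mathcal Y^0\ne\mathcal Y_{p,q}$. By the Hahn–Banach theorem there is $V\in M_{p,q}(N)$ such that
$$\Lambda(\psi)=\operatorname{Re}\sum_{i,j}\psi_{ij}(V_{ij})$$
has a strictly smaller maximum on $\mathcal Y^0$ than on $\mathcal Y_{p,q}$. Both sets are bounded, so we may perturb $V$ and assume that its entries are linearly independent.

For a map $y:N\to B(\mathbb C^q,K)$, define $\hat y:\mathbb C^p\to K$ by $\hat ye_i=\sum_jy(V_{ij})e_j$. Then $\widehat{Gy}=G\hat y$ and $\Lambda(\psi)=\operatorname{Re}\operatorname{tr}\hat\psi$. By linear independence, $C=\widehat{c_q}$ is injective. Trace norm duality gives
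$$\max_{\mathcal Y_{p,q}}\Lambda=\max_{z\in\mathcal Z_{p,q}}\operatorname{tr}\big(\hat z^*\hat z+\varepsilon^2C^*C\big)^{1/2}.$$
Choose a maximizing $z$, and put $R=(\hat z^*\hat z+\varepsilon^2C^*C)^{1/2}$. This matrix is invertible. The maximum of $\Lambda$ is attained at the map (6) with
$$[\,\alpha\ \ \alpha'\,]=R^{-1}[\,\hat z^*\ \ \varepsilon C^*\,].$$
We show that this $\alpha'$ has norm at most $\frac12$, which is a contradiction.

Consider the set of matrices $\hat y^*\hat y$, where $y:N\to B(\mathbb C^q,K)$ belongs to $\mathcal Z$ and $K$ is arbitrary. It is convex, by stacking maps as above. Every element is already attained by some $y\in\mathcal Z_{p,q}$, because $\hat y$ has rank at most $p$. Differentiating $\operatorname{tr}(\cdot)^{1/2}$ at the maximum gives
$$\operatorname{tr}(R^{-1}\hat y^*\hat y)\le\operatorname{tr}(R^{-1}\hat z^*\hat z)$$
for all such $y$. Take any orthonormal basis $u_1,\dots,u_p$ of $\mathbb C^p$, and put $v_i=R^{-1/2}u_i$. The inequality becomes
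$$\sum_i\|\hat yv_i\|^2\le\sum_i\|\hat zv_i\|^2 .\tag{8}$$

If $p\ge2$, choose a contraction $E:\mathbb C^p\to\mathbb C^{p-1}$ that is isometric on the span of $\hat zv_1,\dots,\hat zv_{p-1}$. Column room up to $m-1$ provides a contraction $L$ with
$$y=\begin{bmatrix}Ez\\ \kappa c_q-LEz\end{bmatrix}\in\mathcal Z .$$
If $p=1$, take $y=\kappa c_q$. This is a contraction and so belongs to $\mathcal Z$.

In both cases $\|\hat yv_i\|\ge\|\hat zv_i\|$ for $i<p$, so (8) gives $\|\hat yv_p\|\le\|\hat zv_p\|$. When $p\geq 2$ we have $\kappa C=[\,L\ \ I\,]\hat y$, and when $p=1$ we have $\kappa C=\hat y$. Hence
$$\kappa\|Cv_p\|\le\sqrt2\,\|\hat yv_p\|\le\sqrt2\,\|\hat zv_p\|\le\sqrt2\,\|Rv_p\|.$$
The direction of $v_p$ is arbitrary. Therefore
$$\|\alpha'\|=\varepsilon\|CR^{-1}\|\le\sqrt2\,\varepsilon/\kappa\le\tfrac12 .$$
This proves Step 1.

For $p+q\le m$ we shall now always use a representation (6) that satisfies (7) and $\|\alpha'\|\le\frac12$. In particular, $\|\alpha^{-1}\|\le2$.

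**Step 2. Definition of $\mathcal Z'$.**

Let $\mathcal Z'$ consist of the matrix-valued linear maps all of whose $p\times q$ compressions with $p+q\le m$ belong to $\mathcal Y$. Then $\mathcal Y\subset\mathcal Z'$, with equality in the sizes $p+q\le m$. The $1\times1$ compressions show that $\mathcal Z'$ is uniformly bounded. It is closed under compressions and pointwise limits.

For direct sums, note that a $p\times q$ compression of $\psi_1\oplus\psi_2$ has the form $\alpha_1\psi_1\beta_1+\alpha_2\psi_2\beta_2$. By polar decomposition this equals
$$\sum_{i=1}^2(\alpha_i\alpha_i^*)^{1/2}\,\psi_i'\,(\beta_i^*\beta_i)^{1/2},$$
where $\psi_i'$ is a $p\times q$ compression of $\psi_i$. This sum is a compression of $\psi_1'\oplus\psi_2'$, so it lies in $\mathcal Y$ when $p+q\le m$. Thus $\mathcal Z'$ is a system.

**Step 3. $\mathcal Z'$ has free tails with constant $\gamma/4$.**

After compressing, it suffices to consider $\psi\in\mathcal Y_{p,q}$ with $p+q\le m$. Suppose $\psi'Q_\nu=\psi Q_\nu$ and $\|\psi'(f_k)\|\le\gamma/4$ for $k>\nu$. Put $z'=\alpha^{-1}(\psi'-\varepsilon\alpha'c_q)$. Then $z'Q_\nu=zQ_\nu$, and
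$$\|z'(f_k)\|\le2(\gamma/4+\varepsilon/2)\le\gamma\qquad(k>\nu).$$
So $z'\in\mathcal Z$, and $\psi'=\alpha z'+\varepsilon\alpha'c_q\in\mathcal Y$.

**Step 4. Column room.**

Let $\psi\in\mathcal Y_{p,q}$ with $p+q\le m$. By (7), $[\,\alpha\ \ \alpha'\,]$ is a coisometry. Also $\begin{bmatrix}z\\ \varepsilon c_q\end{bmatrix}\in\mathcal Y$. So (O2) gives column room up to $m$, with constant $\varepsilon$ and $L=\alpha'^*$.

**Step 5. Row room.**

Let $\psi\in\mathcal Y_{p,q}$ with $p+q\le l$. Choose a contraction $L$ with $[\,z\ \ \ \kappa r_p-zL\,]\in\mathcal Z$. By (2), every compression of
$$[\,\psi\ \ \ \alpha(\kappa r_p-zL)\,]=\alpha[\,z\ \ \ \kappa r_p-zL\,]+\varepsilon\alpha'[\,c_q\ \ \ 0\,]$$
has the form (6). So this row belongs to $\mathcal Y$.

By (O1), $\alpha'c_qL=r_p\Gamma$ with $\|\Gamma\|\le\sqrt p$. Hence
$$\alpha(\kappa r_p-zL)=r_pT-\psi L,\qquad T=\kappa\,\alpha\otimes I+\varepsilon\Gamma .$$
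Since $\|\alpha^{-1}\|\le2$ and $\varepsilon\|\Gamma\|\le\kappa/4$, the operator $T$ is invertible with $\|T^{-1}\|\le4/\kappa$. Multiply the second block of the row on the right by the contraction $\frac\kappa4T^{-1}$. This gives row room up to $l$ with constant $\kappa/4$. ∎

**Proof of Theorem 6.1.** The system of all contractions has free tails with $\gamma=1$, because $N=W\oplus_1\ell^1$. It vacuously has row and column room up to $1$.

Transposing all the maps in a system preserves free tails and interchanges the two kinds of room. So we can apply Lemma 6.2 and its transposed version alternately, passing through the pairs
$$(1,1),\ (2,1),\ (2,2),\ (3,2),\ \dots$$
of column and row room. After finitely many steps we obtain a system $\mathcal Z$ with free tails and with both kinds of room up to $2n$.

Put $\mathcal S=\mathcal Z_{n,n}$. If $y\in\mathcal Z$ and $U\in M_n(N)$, then $\|y(U)\|\le\|U\|_{\mathcal S}$. Indeed, as in Smith's lemma, a coefficient $\langle y(U)\xi,\xi'\rangle$ involves only the compression of $y$ to the spans of the $n$ components of $\xi$ and of $\xi'$. Hence room up to $2n$ implies (3). Lemma 3.2 yields an operator algebra $A_n=\pi(N)$, isomorphic to $N$, whose $n\times n$ matrix norm is $\|\cdot\|_{\mathcal S}$.

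By freeness of tails, $zQ_\nu\in\mathcal S$ for every $z\in\mathcal S$. These maps are continuous for the standard w\*-topology, and they converge pointwise to $z$. Therefore
$$\|U\|_{\mathcal S}=\sup_{z,\nu}\|(zQ_\nu)(U)\|$$
is w\*-lower semicontinuous. By (F1), $M_n(A_n)$ is a dual Banach space. So is its w\*-closed subspace $M_{p,q}(A_n)$ for $p,q\le n$. ∎

This completes the proof of Theorem B.

**Remark.** The norms in Theorem 6.1 depend on $n$. By [BM1], no single operator algebra structure on $N$ and single predual can serve for all $n$. We do not decide whether one structure can serve for all $n$ if the predual is allowed to vary with $n$.
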